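\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\uid}{\overline{\dim}_{\,\theta}}
\newcommand{\lid}{\underline{\dim}_{\,\theta}}
\newcommand{\upd}{\overline{\dim}^{\Phi}}
\newcommand{\lpd}{\underline{\dim}^{\Phi}}
\DeclareMathOperator{\hgt}{ht}
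\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Infinitely generated attractors with overlaps]{Upper and lower intermediate dimensions of infinitely generated attractors with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banaji and Fraser proved that, under the open set and cone conditions, each upper intermediate dimension of an infinitely generated self-conformal set is the larger of its Hausdorff dimension and the corresponding dimension of the set of fixed points. We prove that for similarities of the line this holds with no separation condition, even with exact overlaps, provided the exponent of convergence of the contraction ratios does not exceed the predicted value. The main step is to find free subsemigroups of almost full growth, to which the recent solution of the exact overlaps conjecture applies. Counterexamples show that the proviso cannot be removed and that the statement fails in the plane.

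For conformal systems in any dimension we replace separation by the absence of dimension drop, and we find an exact formula for the lower intermediate dimensions. We deduce sharp bounds for them and characterise when the intermediate dimensions exist. This answers a question of Banaji and Fraser whose box dimension case is due to Banaji and Rutar.
\end{abstract}

\keywords{infinite iterated function system, intermediate dimensions, exact overlaps, free semigroup, height}
\subjclass[2020]{28A80 (Primary), 37C45, 11G50 (Secondary)}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\{S_i\}_{i\in I}$ be a countable family of uniform contractions of a compact subset of $\R^d$, let $F$ be its limit set, and let $P$ be the set of fixed points of the $S_i$. Suppose for now that the maps are conformal and satisfy the open set condition (OSC) and the cone condition. Mauldin and Urba\'nski~\cite{MU96,MU99} computed $\hd F$ and proved that $\ubd F=\max\{\hd F,\ubd P\}$. The intermediate dimensions of Falconer, Fraser and Kempton~\cite{FFK} run from Hausdorff dimension at $\theta=0$ to box dimension at $\theta=1$. The main theorem of Banaji and Fraser~\cite[Theorem~3.5]{BF} states that, for the same systems,
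\begin{equation}\label{formula}
\uid F=\max\{\hd F,\uid P\}\qquad\text{for all }\theta\in[0,1].
\end{equation}
It follows that
\begin{equation}\label{trivial}
\max\{\hd F,\lid P\}\leq\lid F\leq\max\{\hd F,\uid P\}.
\end{equation}
They asked what happens when the OSC fails~\cite[Question~1.1]{BF}, and whether~\eqref{trivial} is sharp~\cite[Question~3.7]{BF}.

Banaji and Rutar~\cite{BR} settled the second question for $\theta=1$. They found a formula and sharp bounds for $\lbd F$, and suggested that their methods should extend to other $\theta$. Regarding the first question, Hausdorff, box and packing dimensions were studied under weak separation conditions in~\cite{NT,CN}. There is a parallel theory for inhomogeneous attractors of finite systems, see~\cite{Fraser,OR}. There, Baker, Fraser and M\'ath\'e~\cite{BFM} showed that the analogue of~\eqref{formula} for $\theta=1$ holds under weak separation, but can fail for overlapping similarities when $d\geq2$.

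For finite systems of similarities of the line, the exact overlaps conjecture was recently proved by OpenAI~\cite{OpenAI} and by Kittle and Kogler~\cite{KK}, following work including that of Hochman~\cite{Hochman} and Rapaport~\cite{Rapaport}. The papers~\cite{OpenAI,KK} also determine the dimension of self-similar \emph{measures} with exact overlaps, in terms of the entropy of a random composition. To prove~\eqref{formula} we will need to count all distinct compositions, over an infinite alphabet.

\subsection{Structure of paper and discussion of results}

In Section~\ref{setting} we introduce the exponent of convergence $\tau$ of the contraction ratios, and the growth exponent $\kappa$ of the semigroup generated by the maps. In the latter, words which define the same map are counted once. We say there is \emph{no dimension drop} if $\hd F=\min\{d,\kappa\}$. This follows from a very weak separation condition, and in particular from the OSC without the cone condition.

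In Section~\ref{general} we compare covers of $F$ with covers of $P$. Let $\cH^s_{a,b}(E)$ be the infimum of $\sum_j|U_j|^s$ over covers of $E$ by sets with diameters in $[a,b]$.

\begin{theorem*}[See Theorem~\ref{exact} for a stronger statement]
For a conformal system with no dimension drop, \eqref{formula} holds. Moreover, if $h=\hd F$ and $\theta\in(0,1]$, then
\[
\lid F=\inf\Big\{\,s>h:\ \liminf_{\delta\to0}\ \sup_{\delta\leq\lambda\leq1}\lambda^{s-h}\,\cH^s_{\delta^{1/\theta}/\lambda,\ \delta/\lambda}(P)=0\,\Big\}.
\]
\end{theorem*}

Section~\ref{line} contains our main result, in which nothing is assumed about the overlaps.

\begin{theorem*}[See Theorem~\ref{mainline} for a stronger statement]
For every countable system of similarities of the line and every $\theta\in[0,1]$,
\[
\max\{\hd F,\uid P\}\leq\uid F\leq\max\{\hd F,\uid P,\tau\}.
\]
\end{theorem*}

Thus~\eqref{formula} holds whenever $\tau$ is at most its right-hand side. This is automatic under the OSC. It is also automatic, for every choice of translations, if the ratios decay faster than any polynomial. The new ingredient is Theorem~\ref{free}: if $\kappa>\tau$, then $\kappa$ is approximated by the growth exponents of finitely generated free subsemigroups. We prove this using heights, and then apply~\cite{OpenAI,KK} to the free subsemigroups. Only Theorem~\ref{mainline} and Corollary~\ref{inhom} rely on those two preprints, and for algebraic ratios~\cite{Rapaport} can be used instead.

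One might hope that~\eqref{formula} needs no hypothesis at all, but this is false. In Example~\ref{exline} it fails on the line for every $\theta\in(0,1]$, although $\tau-\hd F$ is arbitrarily small. In Example~\ref{explane} it fails in the plane with $\tau=0$.

In Section~\ref{lower} we find, for each $\theta\in(0,1]$, the exact set of possible values of $\lid F$ given $\hd F$, $\lid P$ and $\uid P$ (Theorem~\ref{range}). The lower bound in~\eqref{trivial} is sharp, while the upper bound is attained only when the two bounds agree.

Our argument on the line uses the algebraic structure of affine maps, which leaves the following question.

\begin{ques}
Does~\eqref{formula} hold for every conformal system of real analytic maps of an interval with $\tau\leq\hd F$?
\end{ques}

\section{Setting and preliminaries}\label{setting}

\subsection{Notation and notions of dimension}

We write $|U|$ for diameter, $\#$ for cardinality, and $x^+=\max\{x,0\}$. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the system and on fixed exponents, but not on scales. For bounded $E\subset\R^d$, $s\geq0$ and $0<a\leq b$, set
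\[
\cH^s_{a,b}(E)\coloneqq\inf\Big\{\sum_j|U_j|^s: E\subseteq\bigcup_jU_j,\ a\leq|U_j|\leq b\Big\}.
\]
Throughout, $\Phi$ is any function on $(0,1]$ with $0<\Phi(\delta)\leq\delta$. The $\Phi$-intermediate dimensions of Banaji~\cite{Banaji} are
\begin{align*}
\upd E&\coloneqq\inf\{\,s:\limsup_{\delta\to0}\cH^s_{\Phi(\delta),\delta}(E)=0\,\},\\
\lpd E&\coloneqq\inf\{\,s:\liminf_{\delta\to0}\cH^s_{\Phi(\delta),\delta}(E)=0\,\}.
\end{align*}
Both lie in $[\hd E,d]$. The choice $\Phi(\delta)=\delta^{1/\theta}$ gives $\uid$ and $\lid$ for $\theta\in(0,1]$. For $\theta=0$ both are defined to be $\hd$; since $P$ is countable, \eqref{formula} is then trivial.

\begin{lma}\label{content}
Let $s\geq0$ and $C\geq1$.
\begin{enumerate}
\item If $g$ is $L$-Lipschitz on $E$, then $\cH^s_{La,Lb}(g(E))\leq L^s\cH^s_{a,b}(E)$.
\item Suppose $E'$ lies in the closed $Ca$-neighbourhood of $E$, that $a'\leq b'$, and that $a'/a,\,b'/b\in[1/C,C]$. Then $\cH^s_{a',b'}(E')\lesssim\cH^s_{a,b}(E)$, with constant depending only on $C,d,s$.
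\end{enumerate}
\end{lma}

\begin{proof}
Let $U$ belong to a cover of $E$. For (1), enlarge $g(U\cap E)$ to have diameter $L|U|$. For (2), let $r$ be the point of $[a',b']$ nearest to $|U|$. Then $r/|U|\in[1/C,C]$, so boundedly many sets of diameter $r$ cover the $Ca$-neighbourhood of $U$.
\end{proof}

\subsection{Infinite systems and growth exponents}

Let $X\subset\R^d$ be compact with more than one point. A \emph{system} is a non-empty finite or countable family of distinct maps $S_i\colon X\to X$, $i\in I$, whose Lipschitz constants are at most some $\rho<1$. For a word $w=i_1\cdots i_n$ write $S_w=S_{i_1}\circ\dots\circ S_{i_n}$. The limit set is
\[
F\coloneqq\bigcup_{w\in I^\N}\bigcap_{n\geq1}S_{w|_n}(X),
\]
and $P\subseteq F$ is the set of fixed points of the $S_i$. Let $G$ be the set of all maps $S_w$, including the identity, and let $R_g$ be the Lipschitz constant of $g\in G$. We assume throughout that there is $D\geq1$ with
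\begin{equation}\label{bd}
\|g(x)-g(y)\|\geq D^{-1}R_g\|x-y\|>0\qquad(g\in G,\ x,y\in X,\ x\neq y).
\end{equation}
This is all we need from conformality. It holds for similarities. It also holds for conformal maps with bounded distortion by~\cite[Lemma~2.9]{BF}, whose proof uses neither the OSC nor the cone condition.

\begin{defn}
We write $h\coloneqq\hd F$ and, with $\inf\varnothing=\infty$,
\[
\tau\coloneqq\inf\Big\{s>0:\sum_{i\in I}R_{S_i}^s<\infty\Big\},\qquad
\kappa\coloneqq\inf\Big\{s>0:\sum_{g\in G}R_g^s<\infty\Big\}.
\]
The system has \emph{no dimension drop} if $h=\min\{d,\kappa\}$.
\end{defn}

Clearly $\tau\leq\kappa$. Also $h\leq\kappa$, because for each $\delta>0$ the sets $g(X)$ with $R_g\leq\delta$ cover $F$. For $k\geq1$ let $G_k\coloneqq\{g\in G:2^{-k-1}<R_g\leq2^{-k}\}$. Let $A_k\subseteq G_k$ be a maximal family whose images $g(X)$ are pairwise at distance at least $2^{-k}$. By maximality,
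\begin{equation}\label{maximal}
\bigcup_{g\in G_k}g(X)\text{ is covered by $\#A_k$ balls of radius }(2|X|+1)2^{-k}.
\end{equation}

The next lemma says that $F$ contains many separated copies of itself at every scale, however the maps overlap. It is in the spirit of Falconer's implicit method~\cite{Falconer}.

\begin{lma}\label{separated}
\begin{enumerate}
\item Suppose $t=0$ or $0<t<h$. There is $c\in(0,1)$ such that for every $\lambda\in(0,1]$ there are at least $\lambda^{-t}$ maps $g\in G$ with $c\lambda\leq R_g\leq\lambda$ whose images $g(X)$ are pairwise at distance at least $c\lambda$.
\item For all $k$ we have $\#A_k\leq(2^{k+1}D)^h$.
\end{enumerate}
\end{lma}

\begin{proof}
Suppose that $k\geq1$ and $t\geq0$ satisfy
\begin{equation}\label{many}
m\coloneqq\#A_k\geq c^{-t},\qquad\text{where }c\coloneqq2^{-k-1}/D.
\end{equation}
We claim that the conclusion of (1) holds and that $t\leq h$. For $\lambda=1$ use the identity. For $\lambda<1$, let $W$ be the set of words $u$ over $A_k$ such that $R_u\leq\lambda$ and no proper prefix has this property. By~\eqref{bd}, appending a letter multiplies $R_u$ by at least $c$. So a word $u\in W$ with $n$ letters satisfies $R_u\geq c\lambda$ and $m^{-n}\leq c^{tn}\leq R_u^t\leq\lambda^t$. The weights $m^{-n}$ sum to $1$ over $W$, so $\#W\geq\lambda^{-t}$. The longest common prefix of two distinct words in $W$ has Lipschitz constant greater than $\lambda$, so their images are at distance at least $D^{-1}\lambda2^{-k}\geq c\lambda$. Consequently, the uniform Bernoulli measure on the attractor of $A_k$ gives mass at most $\lambda^t$ to any set of diameter less than $c\lambda$. This attractor lies in $F$, so $t\leq h$. This proves the claim, and (2) follows.

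If $t=0$, any non-empty $A_k$ satisfies~\eqref{many}. Suppose $0<t<t'<h$. Every point of $F$ lies in the set in~\eqref{maximal} for infinitely many $k$, so $\sum_k\#A_k2^{-kt'}=\infty$. Hence~\eqref{many} holds for some $k$, proving (1).
\end{proof}

The hypothesis below is a version of Feng's asymptotically weak separation condition~\cite{Feng}.

\begin{prop}\label{wsc}
Suppose that for each $\epsilon>0$,
\[
\sup_x\#\{g\in G_k:g(X)\cap B(x,2^{-k})\neq\varnothing\}\lesssim2^{\epsilon k}.
\]
Then $h=\kappa$. This applies if there are a ball $B\subseteq X$ and $m\in\N$ such that, for every $n$, no point lies in $g(B)$ for more than $m$ distinct maps $g\in\{S_w:w\in I^n\}$. In particular it applies under the OSC.
\end{prop}

\begin{proof}
By~\eqref{maximal} and Lemma~\ref{separated}~(2), $\#G_k\lesssim2^{(h+\epsilon)k}$, so $\kappa\leq h$. For the second statement, the maps being counted send $B$ to sets of volume $\gtrsim2^{-kd}$ inside one ball of radius $\lesssim2^{-k}$. So there are boundedly many for each $n$. Only $O(k)$ values of $n$ occur, since $\rho^n>2^{-k-1}$.
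\end{proof}

\section{Results: dimensions of overlapping attractors}\label{general}

\subsection{General bounds}

For $0<a\leq b\leq1$ and $s,t\geq0$ define
\[
Q^s_t(a,b)\coloneqq\sup_{b\leq\lambda\leq1}\lambda^{s-t}\,\cH^s_{a/\lambda,\,b/\lambda}(P).
\]
The expression being maximised is the cost of covering $\lambda^{-t}$ copies of $\lambda P$ separately. It is a two-scale version of the quantity used in~\cite{BR}. Directly from the definition, for $\epsilon\geq0$,
\begin{equation}\label{shift}
Q^{s+\epsilon}_t(a,b)\leq b^\epsilon Q^s_t(a,b),\qquad Q^{s+\epsilon}_{t+\epsilon}(a,b)\leq Q^s_t(a,b).
\end{equation}

\begin{prop}\label{twosided}
For any system, the following hold uniformly in $0<a\leq b<1$.
\begin{enumerate}
\item If $\kappa<t\leq s$, then $\cH^s_{a,b}(F)\lesssim Q^s_t(a,b)+b^{s-t}$.
\item If $t=0$ or $0<t<h$, then $\cH^s_{a,b}(F)\gtrsim Q^s_t(a,b)$.
\end{enumerate}
\end{prop}

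\begin{proof}
(1) The idea is to treat $F$ as the orbit of $P$, as one does for inhomogeneous attractors~\cite{Fraser}. Let $x\in F$ be coded by $w\in I^\N$, and let $n\geq1$ be least such that $S_{w|_n}$ has Lipschitz constant at most $a$. Put $g=S_{w|_{n-1}}$ and let $p$ be the fixed point of $S_{w_n}$. Both $x$ and $g(p)$ lie in $S_{w|_n}(X)$. Hence $F$ lies in the $a|X|$-neighbourhood of $\bigcup_{R_g>a}g(P)$.

If $R_g\geq b$, Lemma~\ref{content}~(1) gives $\cH^s_{a,b}(g(P))\leq R_g^tQ^s_t(a,b)$. If $a<R_g<b$, boundedly many sets of diameter $R_g$ cover $g(P)$, so $\cH^s_{a,b}(g(P))\lesssim R_g^tb^{s-t}$. Now sum over $g$, using $\sum_gR_g^t<\infty$, and apply Lemma~\ref{content}~(2).

(2) Fix $\lambda\in[b,1]$ and take the maps $g$ from Lemma~\ref{separated}~(1). A set of diameter at most $cb/2$ meets at most one of the sets $g(P)\subseteq F$. Each $g^{-1}$ is $D/(c\lambda)$-Lipschitz, so Lemma~\ref{content} gives
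\[
\cH^s_{a,b}(F)\gtrsim\sum_g\cH^s_{ca/2,\,cb/2}(g(P))\gtrsim\lambda^{-t}\lambda^s\,\cH^s_{a/\lambda,\,b/\lambda}(P).\qedhere
\]
\end{proof}

In contrast to~\cite[Theorem~3.2]{BF}, the next bound involves only the first-level fixed points. Its proof does not use~\eqref{bd}.

\begin{cor}\label{upper}
For any system, if $\Phi(\delta)/\delta$ is non-decreasing in $\delta$, then
\[
\max\{h,\upd P\}\leq\upd F\leq\max\{\kappa,\upd P\}.
\]
\end{cor}

\begin{proof}
The first inequality holds as $P\subseteq F$. Let $s>\max\{\kappa,\upd P\}$, so that $\cH^s_{\Phi(\delta),\delta}(P)$ is bounded on $(0,1]$. For $\delta\leq\lambda\leq1$ we have $\Phi(\delta)/\lambda\leq\Phi(\delta/\lambda)$, so $Q^s_s(\Phi(\delta),\delta)$ is bounded. By Proposition~\ref{twosided}~(1), so is $\cH^s_{\Phi(\delta),\delta}(F)$. Thus $\upd F\leq s$.
\end{proof}

\subsection{Precise formulae in the absence of dimension drop}

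\begin{thm}\label{exact}
Consider a system with no dimension drop.
\begin{enumerate}
\item For every $\Phi$,
\[
\lpd F=\inf\{\,s>h:\liminf_{\delta\to0}Q^s_h(\Phi(\delta),\delta)=0\,\},
\]
and $\upd F$ is given by the same formula with $\limsup$.
\item If $\Phi(\delta)/\delta$ is non-decreasing, then $\upd F=\max\{h,\upd P\}$. In particular~\eqref{formula} holds.
\item If $\log\Phi(\delta)/\log\delta\to\infty$ as $\delta\to0$, then $\upd F=\max\{h,\upd P\}$ and $\lpd F=\max\{h,\lpd P\}$.
\end{enumerate}
\end{thm}

\begin{proof}
If $h=d$ then every expression equals $d$, because $Q^s_d(a,b)\lesssim b^{s-d}$. So assume $h=\kappa$. Write $a=\Phi(\delta)$ and $b=\delta$.

(1) Let $s>h$ and $\epsilon>0$, and put $t=(h-\epsilon)^+$. Proposition~\ref{twosided} and~\eqref{shift} give
\[
\cH^{s+\epsilon}_{a,b}(F)\lesssim Q^s_h(a,b)+b^{s-h},\qquad Q^{s+h-t}_h(a,b)\leq Q^s_t(a,b)\lesssim\cH^s_{a,b}(F).
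\]
Since $\epsilon$ is arbitrary, both formulae follow.

(2) This is Corollary~\ref{upper}.

(3) Let $s>\gamma>h$, and suppose $P$ has a cover with diameters in $[a,b]$ and $\sum_j|U_j|^\gamma\leq1$. It has at most $a^{-\gamma}$ elements. Enlarging those with diameter below $a/\lambda$ shows that
\[
Q^s_h(a,b)\leq b^{s-\gamma}+a^{-\gamma}(a/b)^s.
\]
This tends to $0$ with $\delta$, so (1) gives the upper bounds. The lower bounds are trivial.
\end{proof}

\begin{rem}\label{choice}
As in~\cite{BF}, the fixed points may be replaced by $P'=\{p_i:i\in I\}$ for any points $p_i\in S_i(X)$. Indeed, if $\tau<t<s$, then only $O(a^{-t})$ indices have $R_{S_i}>a$. By Lemma~\ref{content}~(2), $\cH^s_{a,b}(P')\lesssim\cH^s_{a,b}(P)+a^{s-t}$, and symmetrically. It follows that the dimension formulae and bounds in Theorems~\ref{exact} and~\ref{range}~(1), and the upper bound in Theorem~\ref{mainline}, also hold with $P'$.
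\end{rem}

\section{Systems of similarities on the line}\label{line}

\subsection{Results}

Suppose $d=1$ and $S_i(x)=r_ix+t_i$, where $r_i$ may be negative. Let $\kappa_0$ be the supremum of $\log m/\log(1/|\lambda|)$ over all families of $m\geq1$ maps in $G\setminus\{\mathrm{id}\}$ which have a common ratio $\lambda$ and freely generate a semigroup.

\begin{thm}\label{free}
For every system of similarities of the line, $\kappa=\max\{\kappa_0,\tau\}$.
\end{thm}

We prove this in Sections~\ref{heights} and~\ref{freeproof}. To apply it we use the following form of the exact overlaps theorem. For algebraic ratios it is due to Rapaport~\cite{Rapaport}.

\begin{thm}[\cite{OpenAI,KK}]\label{eo}
If $m$ similarities of $\R$ with common ratio $\lambda$, where $0<|\lambda|<1$, freely generate a semigroup, then their attractor has Hausdorff dimension $\min\{1,\log m/\log(1/|\lambda|)\}$.
\end{thm}

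\begin{thm}\label{mainline}
For every system of similarities of the line, either $h=1$ or $\kappa=\max\{h,\tau\}$. Consequently:
\begin{enumerate}
\item If $\Phi(\delta)/\delta$ is non-decreasing, then
\[
\max\{h,\upd P\}\leq\upd F\leq\max\{h,\upd P,\tau\}.
\]
\item There is no dimension drop if and only if $\min\{1,\tau\}\leq h$. In that case all the conclusions of Theorem~\ref{exact} hold.
\end{enumerate}
\end{thm}

\begin{proof}
The attractor of any finite subset of $G\setminus\{\mathrm{id}\}$ lies in $F$, so $h\geq\min\{1,\kappa_0\}$ by Theorem~\ref{eo}. If $h<1$ then $\kappa_0\leq h\leq\kappa$, and Theorem~\ref{free} gives $\kappa=\max\{h,\tau\}$. This gives (2), and (1) follows from Corollary~\ref{upper}. Both are trivial if $h=1$.
\end{proof}

We also deduce that the counterexamples in~\cite{BFM} have no analogue on the line.

\begin{cor}\label{inhom}
Consider any finite system of similarities of the line and a non-empty compact set $C\subseteq X$. The inhomogeneous attractor $F_C=F\cup\bigcup_{g\in G}g(C)$ satisfies $\uid F_C=\max\{h,\uid C\}$ for all $\theta\in(0,1]$.
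\end{cor}

\begin{proof}
We may assume $h<1$, so $\kappa=h$ because $\tau=0$. The set $F_C$ lies in the $a|X|$-neighbourhood of $\bigcup_{R_g>a}g(C\cup P)$. So the proofs of Proposition~\ref{twosided}~(1) and Corollary~\ref{upper} apply with $F_C$ and $C\cup P$ in place of $F$ and $P$. The finite set $P$ does not affect the dimension.
\end{proof}

\subsection{Heights}\label{heights}

We recall some standard facts, see~\cite[Chapter~1]{BG} and~\cite[Chapters~2 and~3]{Lang}. For an earlier use of heights in the study of growth in the affine group, see~\cite{BV}.

Let $K=\Q(r_i:i\in I)$. If every $r_i$ is algebraic, put $K_0=\Q$ and fix any $i_0\in I$. Otherwise fix a transcendental $r_{i_0}$, extend it to a transcendence basis $\{r_{i_0}\}\cup B$ of $K$, and regard $K_0=\Q(B)(r_{i_0})$ as the field of rational functions in one variable over $\Q(B)$. In both cases $K$ is algebraic over $K_0$.

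Each finite extension $K'$ of $K_0$ carries absolute values $|\cdot|_v$, extending the standard ones of $K_0$, with weights $n_v>0$ given by the normalised local degrees. The archimedean weights sum to at most $1$. For $x\in K'\setminus\{0\}$ we have $|x|_v=1$ for all but finitely many $v$, and the product formula $\sum_vn_v\log|x|_v=0$ holds. The \emph{height}
\[
\hgt(x)\coloneqq\sum_vn_v\log^+|x|_v=\frac12\sum_vn_v\big|\log|x|_v\big|
\]
does not depend on $K'$. It satisfies $\hgt(x^k)=k\hgt(x)$ for $k\in\N$, and $\hgt(xy)\geq\hgt(x)-\hgt(y)$. In both cases $\hgt(r_{i_0})>0$.

\begin{lma}\label{root}
Let $x\in K'\setminus\{0\}$ be a root of a non-zero polynomial with coefficients $c_j\in K'$. Suppose $|c_j|_v\leq B_v$ for all $j$ and $v$, where $B_v=1$ for all but finitely many $v$. Then $\hgt(x)\leq\log2+\sum_vn_v\log B_v$.
\end{lma}

\begin{proof}
Let $c$ be the leading coefficient. Cauchy's bound gives $\max\{1,|x|_v\}\leq2B_v/|c|_v$, and the factor $2$ can be omitted if $v$ is non-archimedean. Take logarithms, sum, and apply the product formula to $c$.
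\end{proof}

It will be important that this bound does not depend on the degree.

\subsection{Free subsemigroups of almost full growth}\label{freeproof}

Clearly $\max\{\kappa_0,\tau\}\leq\kappa$. So to prove Theorem~\ref{free} we assume $\tau<\kappa$ and show that $\kappa\leq\kappa_0$.

Define the \emph{weight} of a letter by $\ell_i\coloneqq\log(1/|r_i|)$, so that $\ell_i\geq\ell_*\coloneqq\log(1/\rho)>0$. For a word $w$, let $N_i(w)$ be the number of occurrences of $i$, let $r_w$ be the signed ratio of $S_w$, and put
\[
\ell(w)\coloneqq\sum_iN_i(w)\ell_i,\qquad\ell_{>M}(w)\coloneqq\sum_{i:\,\ell_i>M}N_i(w)\ell_i.
\]
Since $\tau<\infty$, each set $I_M\coloneqq\{i:\ell_i\leq M\}$ is finite, and we may fix $A$ with $\sum_ie^{-A\ell_i}\leq1/2$. Summing over all finite words, including the empty one,
\begin{equation}\label{allwords}
\sum_we^{-A\ell(w)}\leq2.
\end{equation}
In particular $\kappa<\infty$. Fix $\zeta\in(0,1/2)$, and put $\eta\coloneqq\zeta^2/30$ and $\eta'\coloneqq\eta^2/16$.

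The first lemma says that words dominated by heavy letters do not contribute to the growth. This is where the strict inequality $\tau<\kappa$ is used.

\begin{lma}\label{heavy}
There exist $s'<\kappa$ and $M$, with $I_M\neq\varnothing$, such that $\sum R_g^{s'}<\infty$, where the sum is over the maps $g\in\{S_w:\ell_{>M}(w)\geq\eta'\ell(w)\}$.
\end{lma}

\begin{proof}
Fix $\tau'\in(\tau,\kappa)$ and choose $s>\kappa$ so that $s'\coloneqq s-\eta'(s-\tau')<\kappa$. Let $Z=\sum_{g\in G}R_g^s$. Take $M$ so large that $I_M\neq\varnothing$ and $Z\sum_{i\notin I_M}e^{-\tau'\ell_i}\leq1/2$. For each map in the sum choose a word $w$ as in the statement. Cutting $w$ at its letters outside $I_M$ gives $S_w=g_0S_{i_1}g_1\cdots S_{i_k}g_k$, and
\[
e^{-s'\ell(w)}\leq e^{-s(\ell(w)-\ell_{>M}(w))-\tau'\ell_{>M}(w)}=\prod_{j=0}^kR_{g_j}^s\prod_{j=1}^ke^{-\tau'\ell_{i_j}}.
\]
The tuple $(g_0,i_1,\dots,i_k,g_k)$ determines the map, so the sum is at most $\sum_{k\geq0}Z2^{-k}$.
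\end{proof}

Fix this $M$. Call a non-empty word $w$ \emph{balanced} if $\ell_{>M}(w)\leq\eta\ell(w)$ and, for every prefix $u$ of $w$ and every $i\in I_M$,
\begin{equation}\label{balanced}
\ell_i\Big|N_i(u)-\frac{\ell(u)}{\ell(w)}N_i(w)\Big|\leq\frac{\eta\,\ell(w)}{\#I_M}.
\end{equation}
A standard energy increment argument shows that the words not covered by Lemma~\ref{heavy} consist mostly of boundedly many balanced words.

\begin{lma}\label{factor}
There is $p_0$ with the following property. If $\ell(w)$ is sufficiently large and $\ell_{>M}(w)\leq\eta'\ell(w)$, then $w=u_0w_1u_1\cdots w_pu_p$, where $p\leq p_0$, each $w_j$ is balanced, and $\sum_j\ell(u_j)\leq\eta\ell(w)$.
\end{lma}

\begin{proof}
Fix integers $q\geq8\#I_M/\eta$ and $J\geq(4q/\eta)^2$, and put $p_0=q^J$ and $N=\ell(w)$. Lay the letters of $w$ along $[0,N]$, with each occurrence of $i$ occupying an interval of length $\ell_i$. Let $\chi_i$ be the indicator function of the part occupied by $i$, and let $\chi=(\chi_i)_{i\in I_M}$, so that $\|\chi\|\leq1$ almost everywhere.

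Let $\chi^{(j)}$ be obtained by averaging $\chi$ over each of $q^j$ equal subintervals of $[0,N]$. The differences $\chi^{(j+1)}-\chi^{(j)}$ are orthogonal in $L^2$, and their squared norms sum to at most $N$. By Cauchy--Schwarz, some $0\leq j<J$ satisfies
\[
\int_0^N\|\chi^{(j+1)}-\chi^{(j)}\|\leq\frac N{\sqrt J}\leq\frac{\eta N}{4q}.
\]
Consider the $q^j$ subintervals $\Delta$, each of length $n=N/q^j$. Discard $\Delta$ if the integral over $\Delta$ exceeds $n/q$, or if letters outside $I_M$ occupy more than $\eta n/4$ of it. Each rule discards total length at most $\eta N/4$.

For a remaining $\Delta=[x,x+n]$, let $w_\Delta$ consist of the letters lying entirely in $\Delta$, and let $[x',x'']$ be the interval they occupy. For large $N$,
\[
\ell(w_\Delta)\geq n-\eta n/4-2M\geq(1-\eta/2)n\geq n/2.
\]
Thus $\ell_{>M}(w_\Delta)\leq\eta\ell(w_\Delta)$, and the letters belonging to no $w_\Delta$ have total weight at most $\eta N$.

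It remains to check~\eqref{balanced} for $w_\Delta$. The function $\phi(y)=\int_x^y(\chi_i-\chi_i^{(j)})$ is $1$-Lipschitz, and $|\phi|\leq n/q$ at the points $x+kn/q$, $0\leq k\leq q$. So $|\phi|\leq2n/q$ on $\Delta$. As $\chi^{(j)}$ is constant on $\Delta$, the left side of~\eqref{balanced} for a prefix ending at $y$ is the distance from $\phi(y)$ to a convex combination of $\phi(x')$ and $\phi(x'')$. This is at most $4n/q\leq\eta\ell(w_\Delta)/\#I_M$.
\end{proof}

The next lemma is the key step.

\begin{lma}\label{count}
Let $G_{\mathrm b}=\{S_w:w\text{ is balanced}\}$. If $t>(1+2\zeta)\kappa_0+(A+1)\eta$, then $\sum_{g\in G_{\mathrm b}}R_g^t<\infty$.
\end{lma}

\begin{proof}
We sort the balanced words into few classes on which the ratio is constant; fixing the ratio by fixing letter counts is a familiar device, see~\cite{PS}. The idea is then to append one short word to every member of a class, making the height of the ratio too large for any relation to hold.

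\textbf{Step 1: the classes.} Let $M'\geq M$ be a large constant. The \emph{skeleton} of $w$ consists of two pieces of data:
\begin{itemize}
\item the word obtained from $w$ by deleting all letters in $I_M$;
\item the number of occurrences of each $i\in I_M$ in each of the (possibly empty) segments into which $w$ is cut by its letters outside $I_{M'}$.
\end{itemize}
Among balanced words of weight at most $n$, there are at most $2e^{A\eta n}$ possibilities for the first, by~\eqref{allwords}. Given the first, the second is a tuple of $p\leq(n/M'+1)\#I_M$ non-negative integers with sum at most $n/\ell_*$. For any $\epsilon>0$ there are at most $e^{\epsilon n/\ell_*}(1-e^{-\epsilon})^{-p}$ such tuples. Taking $\epsilon=\eta\ell_*/2$ and fixing $M'$ large, we obtain $O(e^{(A+1)\eta n})$ skeletons in total.

The skeleton determines every $N_i(w)$, and hence $r_w$ and $\ell(w)$. Let $W\neq\varnothing$ be the set of balanced words with a given skeleton, with common ratio $\lambda$ and common weight $n$. It suffices to prove that for all large $n$, uniformly in $W$,
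\begin{equation}\label{class}
\#\{S_w:w\in W\}\leq e^{(1+2\zeta)\kappa_0n}.
\end{equation}

\textbf{Step 2: differences of translations.} We have $S_w(0)=\sum r_ut_i$, summed over the prefixes $ui$ of $w$. The skeleton determines all the terms with $i\notin I_{M'}$. Fix, once and for all, a basis of the $K$-linear span of $\{t_i:i\in I_{M'}\}$, and let $t_{i,k}\in K$ be the coordinates of $t_i$. For $w,w'\in W$, the difference $S_w(0)-S_{w'}(0)$ lies in this span. Each of its coordinates is a sum of at most $2n/\ell_*$ terms $\pm r_ut_{i,k}$, where $u$ is a prefix of $w$ or $w'$. Let $\mathcal D$ be the set of all these coordinates. We work in a finite extension of $K_0$ containing the $t_{i,k}$ and all $r_i$ with $\ell_i\leq n$. Put
\[
\psi\coloneqq\max\{\hgt(r_i)/\ell_i:\ell_i\leq\eta n\}.
\]
We take $n$ so large that $\eta n\geq\max\{M,\ell_{i_0}\}$. Then $\psi\geq\hgt(r_{i_0})/\ell_{i_0}>0$, and every letter of every $w\in W$ has weight at most $\eta n$.

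Set $e_i=\eta n/(\ell_i\#I_M)$ for $i\in I_M$, and $e_i=N_i(w)$ for $i\notin I_M$, where $w\in W$ is arbitrary. Then $\sum_ie_i\ell_i\leq2\eta n$. Every prefix $u$ of a word $w\in W$ satisfies $|N_i(u)-\ell(u)N_i(w)/n|\leq e_i$ for all $i$. Therefore
\begin{equation}\label{straight}
\Big|\log|r_u|_v-\frac{\ell(u)}n\log|\lambda|_v\Big|\leq E_v\coloneqq\sum_ie_i\big|\log|r_i|_v\big|,\qquad\sum_vn_vE_v\leq4\eta\psi n.
\end{equation}
So every $c\in\mathcal D$ satisfies $|c|_v\leq B_v$, where
\[
\log B_v=\log^+|\lambda|_v+E_v+\sum_{i,k}\log^+|t_{i,k}|_v+\mathbf 1_{\{v\text{ archimedean}\}}\log(2n/\ell_*).
\]
The last two terms contribute $O(\log n)$ to $\sum_vn_v\log B_v$, uniformly in $W$. By Lemma~\ref{root}, for large $n$, every non-zero root $x$ in our field of a non-zero polynomial with coefficients in $\mathcal D$ satisfies
\begin{equation}\label{rootbound}
\hgt(x)\leq\hgt(\lambda)+5\eta\psi n.
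\end{equation}

\textbf{Step 3: raising the height.} We find a word $z$ with $\zeta n\leq\ell(z)\leq2\zeta n$ such that
\begin{equation}\label{raise}
\hgt(\lambda r_z)>\hgt(\lambda)+5\eta\psi n.
\end{equation}
In both cases below the required weight can be achieved, because the letters used have weight at most $\eta n\leq\zeta n$.

If $\hgt(\lambda)\geq\zeta\psi n/4$, let $z$ be a prefix of a word in $W$. By~\eqref{straight},
\[
\hgt(\lambda r_z)\geq(1+\zeta)\hgt(\lambda)-2\eta\psi n\geq\hgt(\lambda)+(\zeta^2/4-2\eta)\psi n,
\]
and $\zeta^2/4-2\eta=11\eta/2$. If $\hgt(\lambda)<\zeta\psi n/4$, let $z$ be a power of a letter attaining the maximum $\psi$. Then
\[
\hgt(\lambda r_z)\geq\zeta\psi n-\hgt(\lambda)>\hgt(\lambda)+\zeta\psi n/2,
\]
and $\zeta/2>5\eta$. This proves~\eqref{raise}.

\textbf{Step 4: freeness.} The maps $S_wS_z$, $w\in W$, have common ratio $x=\lambda r_z$. If two compositions of them agree, then they have the same number of factors, given by words $w_0,\dots,w_k$ and $w_0',\dots,w_k'$ say, and
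\[
\sum_{j=0}^kx^j\big(S_{w_j}(0)-S_{w'_j}(0)\big)=0.
\]
If $S_{w_j}\neq S_{w_j'}$ for some $j$, then one coordinate of this equation exhibits $x$ as a root of a non-zero polynomial with coefficients in $\mathcal D$. This contradicts~\eqref{rootbound} and~\eqref{raise}. So the distinct maps $S_wS_z$ freely generate a semigroup. Since $\log(1/|x|)\leq(1+2\zeta)n$, the definition of $\kappa_0$ gives~\eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Take $t$ as in Lemma~\ref{count} and let $Z_{\mathrm b}$ be the sum there. A word factorised as in Lemma~\ref{factor} satisfies
\[
e^{-(t+A\eta)\ell(w)}\leq\prod_{j=1}^pe^{-t\ell(w_j)}\prod_{j=0}^pe^{-A\ell(u_j)}.
\]
The map $S_w$ is determined by the maps $S_{w_j}$ and the words $u_j$. By~\eqref{allwords}, the sum of $R_g^{t+A\eta}$ over all such maps is at most $\sum_{p\leq p_0}2^{p+1}Z_{\mathrm b}^p<\infty$. All but finitely many of the other elements of $G$ are covered by Lemma~\ref{heavy}. Hence $\kappa\leq\max\{s',t+A\eta\}$. Since $s'<\kappa$, we conclude that $\kappa\leq(1+2\zeta)\kappa_0+(2A+1)\eta$. The constant $A$ does not depend on $\zeta$, so letting $\zeta\to0$ gives $\kappa\leq\kappa_0$.
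\end{proof}

\subsection{Two counterexamples}

The first example shows that $\tau$ cannot be omitted from Theorem~\ref{mainline}~(1), even if it exceeds $h$ by an arbitrarily small amount.

\begin{example}\label{exline}
Let $q\geq2$ be an integer and $t=\frac12+\frac2{3q}$. There is a system of similarities of $[0,1]$ with $\tau=\frac12+\frac1q$, $\frac12\leq h\leq t$ and $\ubd P\leq t$, such that
\[
\uid F\geq t+\frac{\theta}{3q+18}\qquad\text{for all }\theta\in(0,1].
\]
\end{example}

\begin{proof}
We use base $4$ expansions $\sum_{j\geq1}a_j4^{-j}$. A digit is \emph{restricted} if it ranges over $\{0,1\}$ and \emph{free} if it ranges over $\{0,1,2,3\}$; unspecified digits are $0$. Let $T_n$ be the set of numbers with restricted digits in places $1,\dots,qn$ and free digits in the next $n$ places. Let $\phi_n(j)=\min\{(j-n)^+,\lceil tj\rceil\}$, and let $U_n$ be the set of numbers with free digits in those places $j\leq n^2$ where $\phi_n(j)>\phi_n(j-1)$. For a large $n_0$, the system consists of the families
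\[
\{x\mapsto4^{-qn}x+y:y\in T_n\},\qquad\{x\mapsto4^{-2qn^2}x+y:y\in U_n\}\qquad(n\geq n_0).
\]
Since $\#T_n=4^{(q/2+1)n}$ and $\#U_n\leq4^{n^2}$, we have $\tau=1/2+1/q$. The limit set contains the Cantor set $C$ of numbers with all digits restricted, so $h\geq1/2$.

\emph{Hausdorff dimension.} Fix a sequence of $p$ families and consider the compositions $g$ which use one map from each. Write their common ratio as $4^{-N}$, where the families of the first kind contribute $N'$ to $N$. Then $g(0)$ is a sum of shifted elements of the sets $T_n$ and $U_n$. There are at most $4^{(N-N')/(2q)}$ choices for the terms from the $U_n$.

In the terms from the $T_n$, discard the digits beyond place $N$. This changes the sum by less than $p4^{-N}$. The restricted digits of different terms occupy different places. The blocks of free digits cover $f\leq N'/q$ of the first $N$ places. Consider a maximal run $(x,y]$ of these places, formed by $k$ blocks. The digits in this run, both free and restricted, contribute a multiple of $4^{-y}$ which is less than $(k+1)4^{-x}$. So there are at most $2^k4^{y-x}$ possible contributions. In total the truncated terms have at most $2^p4^f2^{N-f}\leq2^p4^{N/2+N'/(2q)}$ possible sums.

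The sets $g([0,1])$ are therefore covered by $2^p4^{(t-1/(6q))N}$ intervals of length $(p+1)4^{-N}$. Summing over all sequences of $p$ families gives a cover of $F$ whose $t$-dimensional sum is at most
\[
(p+1)\Big(2\sum_{n\geq n_0}\big(4^{-n/6}+4^{-n^2/3}\big)\Big)^p.
\]
For large $n_0$ this tends to $0$ as $p\to\infty$, so $h\leq t$.

\emph{Fixed points.} The fixed points of one family form a dilate of $T_n$ or $U_n$ by a factor in $[1,2]$. As $(q/2+1)/(q+1)<t$, each such set is covered by $O(4^{tz})$ intervals of length $4^{-z}$, uniformly in $n$. Those with $n>z$ all lie within $O(4^{-z})$ of $C$. Hence $\ubd P\leq t$.

\emph{Intermediate dimensions.} Since $0\in F$, we have $T_n+4^{-qn}U_n\subseteq F$. The two summands use disjoint places. Since $t\leq5/6$, we have $\phi_n(j)\geq tj$ for $j\geq6n$. So for $(q+6)n\leq z\leq n^2$, the uniform measure on this set gives an interval of length $4^{-z}$ mass
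\[
\lesssim4^{-(q/2+1)n-t(z-qn)}=4^{-tz-n/3}.
\]
If also $z\leq(q+6)n/\theta$, this is at most $4^{-sz}$, where $s=t+\theta/(3q+18)$. Thus $\cH^s_{\delta^{1/\theta},\delta}(F)\gtrsim1$ for $\delta=4^{-(q+6)n}$ and all large $n$, so $\uid F\geq s$.
\end{proof}

The second example shows that Theorem~\ref{mainline} is special to the line. It adapts the mechanism of~\cite[Section~2]{BFM}.

\begin{example}\label{explane}
There is a system of similarities of $[0,3]^2$ with $\tau=0$, $h\leq11/10$ and $\ubd P=1/2$, but $\lbd F\geq5/4$.
\end{example}

\begin{proof}
Take the four maps $(x,y)\mapsto((x+a)/2,y/2)$ with $a\in\{0,1,\sqrt2,1+\sqrt2\}$. For $k\in\N$ add the homothety with centre $(0,1/k)$ and ratio $\rho_k=2^{-k-k_0}$, where $k_0$ is so large that $2^{-1/10}+\sum_k\rho_k^{1/10}<1$. Then $\tau=0$ and $\ubd P=1/2$. The projection of $F$ to the second axis has Hausdorff dimension at most $1/10$, so $h\leq11/10$.

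The set $F$ contains the points $2^{-n}(p+p'\sqrt2,1/k)$ for integers $0\leq p,p'<2^n$ and $1\leq k\leq2^{n/2}$. There are $\gtrsim4^{5n/4}$ of them. They are $\gtrsim4^{-n}$ apart because $\sqrt2$ is badly approximable.
\end{proof}

\section{Sharp bounds for the lower intermediate dimensions}\label{lower}

\subsection{Results}

We return to systems in $\R^d$ and fix $\theta\in(0,1]$. Write $\alpha=\lid P$, $\beta=\uid P$ and $m=\max\{h,\alpha\}$. If there is no dimension drop and $\beta\leq m$, then $\lid F=\uid F=m$ by Theorem~\ref{exact}. Suppose $\beta>m$, and for $s\in[h,\beta)$ define
\[
\nu(s)\coloneqq\frac{\theta(d-s)}{(d-h)+\theta(d-\beta)\frac{s-h}{\beta-s}}.
\]
This function is continuous and decreases from $\nu(h)=\theta$ to $0$. So we may define
\begin{equation}\label{sigma}
\sigma\coloneqq\min\{\,s\in[m,\beta):d(s-\alpha)\geq h(d-\alpha)\nu(s)\,\}.
\end{equation}
Thus $\sigma<\beta$, and either $\sigma=m$ or $\sigma$ solves an equation of degree at most two.

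\begin{thm}\label{range}
Let $\theta\in(0,1]$.
\begin{enumerate}
\item For a system with no dimension drop and $\beta>m$, we have $m\leq\lid F\leq\sigma$. Hence, for any system with no dimension drop, $\lid F=\uid F$ if and only if $\uid P\leq\max\{h,\lid P\}$.
\item Let $h>0$, $\alpha\geq0$ and $\max\{h,\alpha\}<\beta\leq d$ be arbitrary, and let $s\in[m,\sigma]$. There is a system of similarities of $[0,1]^d$, with pairwise disjoint images, such that $\hd F=h$, $\lid P=\alpha$, $\uid P=\beta$ and $\lid F=s$.
\end{enumerate}
\end{thm}

For $\theta=1$ we have $\nu(s)=(\beta-s)/(\beta-h)$ and
\[
\sigma=h+\frac{(\beta-h)(d-h)\alpha}{d\beta-h\alpha},
\]
which is the bound of Banaji and Rutar~\cite{BR}. For $\theta<1$ a threshold appears. If
\[
\alpha\leq\frac{(1-\theta)dh}{d-\theta h},
\]
then $\sigma=h$, so $\lid F=\hd F$ however large $\uid P$ is.

Both parts of the proof use the following notation. For $0\leq x\leq y$ put $c^s(x,y)\coloneqq\log_2\cH^s_{2^{-y},2^{-x}}(P)$, and let
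\[
\Psi^s(Y)\coloneqq\log_2Q^s_h(2^{-Y},2^{-\theta Y})=\sup_{0\leq u\leq\theta Y}\big(c^s(\theta Y-u,Y-u)-(s-h)u\big).
\]
By Theorem~\ref{exact}~(1) and~\eqref{shift}, for $s\geq h$,
\begin{equation}\label{criterion}
\begin{aligned}
\liminf_{Y\to\infty}\Psi^s(Y)/Y\leq0\ &\Longrightarrow\ \lid F\leq s,\\
\liminf_{Y\to\infty}\Psi^s(Y)/Y\geq0\ &\Longrightarrow\ \lid F\geq s.
\end{aligned}
\end{equation}
Given $s\in[m,\beta)$ and a sequence $y_k\to\infty$, set
\begin{equation}\label{scales}
Y_k\coloneqq\frac{d-\alpha}{d-s}\,y_k,\qquad u_k\coloneqq\nu(s)Y_k,\qquad x_k\coloneqq\frac{s-h}{\beta-s}\,u_k.
\end{equation}
Then $0\leq u_k\leq\theta Y_k$, and
\begin{gather}
(d-s)\theta Y_k-(d-h)u_k=(d-\beta)\theta x_k,\label{i1}\\
sY_k-hu_k-\alpha y_k=\frac{Y_k}{d-\alpha}\big(d(s-\alpha)-h(d-\alpha)\nu(s)\big),\label{i2}\\
\beta x_k\leq sY_k-hu_k.\label{i3}
\end{gather}
The two identities are immediate. For~\eqref{i3}, note that $\nu(s)$ increases with $\theta$, so $\nu(s)\leq(\beta-s)/(\beta-h)$. This says that $x_k+u_k\leq Y_k$, and $\beta x_k=s(x_k+u_k)-hu_k$.

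\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{range}~(1)]
The idea is to cover the large copies of $P$ using a scale which realises $\lid P$, and the small copies using the bound $\uid P$, which is available at every scale.

Let $s=\sigma$, $\gamma\in[0,d]$, $y\geq0$ and $0\leq u\leq\theta Y$. Write $z_0=\theta Y-u$ and $z_1=Y-u$. Take a cover of $P$ by sets with diameters $2^{-z}$, where $z\in[\theta y,y]$. If $z<z_0$, replace the set by $O(2^{d(z_0-z)})$ sets of diameter $2^{-z_0}$. If $z>z_1$, enlarge it to diameter $2^{-z_1}$. Otherwise leave it alone. Comparing the new $s$-dimensional cost of each set with $2^{-\gamma z}$ gives
\begin{equation}\label{convert}
c^s(z_0,z_1)-(s-h)u\leq c^\gamma(\theta y,y)+\Gamma_\gamma(u,y)+O(1),
\end{equation}
where $\Gamma_\gamma(u,y)$ is the maximum of the three affine functions
\[
(d-s)\theta Y-(d-h)u-(d-\gamma)\theta y,\qquad\gamma y-sY+hu,\qquad(\gamma-s)^+y-(s-h)u.
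\]

By the definition of $\alpha$ there are $y_k\to\infty$ with $c^\alpha(\theta y_k,y_k)\leq o(y_k)$. Take $Y=Y_k$. By the definition of $\beta$, we have $c^\beta(\theta y,y)\leq o(Y_k)$ uniformly for $0\leq y\leq Y_k$.

If $0\leq u\leq u_k$, then $\Gamma_\alpha(u,y_k)\leq0$ by~\eqref{scales}, \eqref{i2} and~\eqref{sigma}. Next, $\Gamma_\beta(u_k,x_k)\leq0$ by~\eqref{i1}, \eqref{i3} and~\eqref{scales}, and $\Gamma_\beta(\theta Y_k,0)\leq0$ because $s\geq h$. By convexity, for each $u\in[u_k,\theta Y_k]$ there is $y\in[0,x_k]$ with $\Gamma_\beta(u,y)\leq0$.

So~\eqref{convert} gives $\Psi^s(Y_k)\leq o(Y_k)$, and $\lid F\leq\sigma$ by~\eqref{criterion}. The bound $\lid F\geq m$ is trivial. The final statement follows because $\sigma<\beta=\uid F$ whenever $\beta>m$.
\end{proof}

\subsection{Sharpness}

We build $P$ from finite Moran-type sets with prescribed covering numbers, following the approach of~\cite{BRforms}. Let $f\colon[0,\infty)\to[0,\infty)$ be non-decreasing, $d$-Lipschitz and eventually constant, with $f(0)=0$. Subdivide $[0,1)^d$ dyadically. At step $n$, keep all $2^d$ children of each surviving cube if $\lfloor f(n)/d\rfloor>\lfloor f(n-1)/d\rfloor$, and otherwise keep only the child nearest the origin. The limit is a finite set $E_f$. It is covered by $O(2^{f(z)})$ sets of diameter $2^{-z}$, and its uniform measure gives any such set mass $O(2^{-f(z)})$. Therefore, uniformly in $f$,
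\begin{equation}\label{moran}
\log_2\cH^t_{2^{-y},2^{-x}}(E_f)=\min_{x\leq z\leq y}(f(z)-tz)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{range}~(2)]
Let $y_1$ be large and $y_{k+1}=y_k^5$. If $s=m$, put $x_k=y_k^{3/4}$. If $s>m$, use~\eqref{scales}. In that case $x_k/y_k$ is a positive constant, and since $s\leq\sigma$, \eqref{i2} and~\eqref{i3} give
\begin{equation}\label{i4}
0<\beta x_k\leq sY_k-hu_k\leq\alpha y_k.
\end{equation}
Let $\mathcal F$ consist of the functions
\begin{align*}
f_k(z)&=\min\big\{(dz-(d-\alpha)\theta y_k)^+,\ sz,\ \alpha y_{k+1}\big\},\\
g_k(z)&=\min\big\{(dz-(d-\beta)\theta x_k-\sqrt{y_k})^+,\ sz+(\beta-s)x_k,\ \max\{\alpha y_k,\beta x_k\}\big\}.
\end{align*}
For large $y_1$, both $f_k$ and $g_k$ vanish on $[0,\sqrt{y_k}/d]$. In particular $f_j$ and $g_j$ vanish on $[0,y_k^2]$ when $j>k$.

\emph{The system.} Choose $N\in\N$ with $(N^d-1)N^{-h}>1$. List $\mathcal F$ as $f_1,g_1,f_2,\dots$, and translate the $j$th set $E_f$ into $(2^{-j}/N,2^{1-j}/N)^d$; this is possible for large $y_1$. The union $P_0$ consists of isolated points. For each $p\in P_0$ take a homothety centred at $p$. Choose the ratios $\rho_p$ so small that the images of $[0,1]^d$ are disjoint subsets of $(0,1/N)^d$ and $\sum_p\rho_p^h<1$.

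There is $r<1/N$ with $(N^d-1)r^h+\sum_p\rho_p^h=1$. Add $N^d-1$ homotheties of ratio $r$, mapping $[0,1]^d$ into the interiors of the other cubes of the $1/N$-grid. The resulting system has $\kappa=h$. By Proposition~\ref{wsc}, it has $\hd F=h$ and no dimension drop.

The set $P\setminus P_0$ is finite, and the translates with $j>y+1$ are together covered by $O(1)$ sets of diameter $2^{-y}$. So~\eqref{moran} gives
\begin{equation}\label{cformula}
c^t(x,y)=\max_{f\in\mathcal F}\min_{x\leq z\leq y}(f(z)-tz)+O(\log(2+y)).
\end{equation}

\emph{Dimensions of $P$.} By~\eqref{cformula}, $\lid P$ and $\uid P$ are the lower and upper limits of
\[
\omega(y)\coloneqq\max_{f\in\mathcal F}\min_{\theta y\leq z\leq y}f(z)/z.
\]
We have $f_k(z)\leq\beta z$. Also $g_k(y)\leq\beta y$ for $y\geq x_k$, and $g_k(\theta y)\leq\beta\theta y$ for $y\leq x_k$. So $\omega\leq\beta$. On $[\theta x_k,x_k]$ we have $g_k(z)\geq\beta z-\sqrt{y_k}$, so $\omega(x_k)\to\beta$. Hence $\uid P=\beta$.

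On $[\theta y_k,y_{k+1}]$ we have $f_k(z)\geq\alpha z$, so $\omega\geq\alpha$ on $[y_1,\infty)$. On the other hand $f_k(\theta y_k)\leq\alpha\theta y_k$, and every other $f\in\mathcal F$ satisfies $f(y_k)\leq\alpha y_k+\beta y_k^{3/4}$. So $\omega(y_k)\to\alpha$, and $\lid P=\alpha$.

\emph{Dimension of $F$.} On $[0,y_k^2]$ every $f\in\mathcal F$ satisfies $f(z)\leq sz+dy_k$. Hence $\Psi^s(y_k^2)\leq o(y_k^2)$, and $\lid F\leq s$ by~\eqref{criterion}. This finishes the proof if $s=m$.

Suppose $s>m$, so that $\alpha>0$ by~\eqref{i4}. By~\eqref{criterion} it suffices to show that $\Psi^s(Y)\geq-o(Y)$. If $Y\in[Y_k,\alpha y_{k+1}/s]$, then $f_k(z)=sz$ on $[\theta Y,Y]$, and we take $u=0$.

It remains to treat $Y\in[\alpha y_k/s,Y_k]$. Consider the following linear conditions on $(Y,u)$:
\begin{gather*}
0\leq u\leq\theta Y,\qquad(d-s)\theta Y-(d-h)u\geq(d-\beta)\theta x_k,\\
(s-h)u\leq(\beta-s)x_k,\qquad sY-hu\leq\alpha y_k.
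\end{gather*}
They hold at $(Y_k,u_k)$ by~\eqref{scales}, \eqref{i1} and~\eqref{i4}. They hold at $(\alpha y_k/s,0)$ because $s<\beta$ and $\beta x_k\leq\alpha y_k$. By interpolation, for each $Y\in[\alpha y_k/s,Y_k]$ they hold for some $u$. Comparing with the three terms defining $g_k$, we obtain
\[
g_k(z)\geq sz+(s-h)u-\sqrt{y_k}\qquad\text{for all }z\in[\theta Y-u,Y-u].
\]
By~\eqref{cformula}, $\Psi^s(Y)\geq-\sqrt{y_k}-O(\log Y)=-o(Y)$, as required.
\end{proof}

\end{document}
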